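\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\n{\nabla}
\def\nb{\bar\nabla}
\def\e{\varepsilon}
\def\NK{\mathcal{NK}}
\def\K{\mathcal{K}}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\fb{\mathfrak{b}}
\def\fu{\mathfrak{u}}
\def\su{\mathfrak{su}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\U{\mathrm{U}}
\def\Ric{\mathrm{Ric}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\ad{\mathrm{ad}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}

\newtheorem{ath}{Theorem}[section]
\newtheorem{epr}[ath]{Proposition}
\newtheorem{elem}[ath]{Lemma}
\newtheorem{ecor}[ath]{Corollary}
\numberwithin{equation}{section}

\title[Rigidity of Nearly K\"ahler Manifolds]{Infinitesimal Rigidity of Nearly K\"ahler Manifolds in Higher Dimensions}
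\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moroianu and Semmelmann computed the infinitesimal nearly K\"ahler and Einstein deformations of the homogeneous nearly K\"ahler 6-manifolds. We solve both problems in all higher dimensions, without assuming homogeneity. A compact simply connected irreducible strict nearly K\"ahler manifold of dimension greater than 6 has no infinitesimal nearly K\"ahler deformation. If it is Einstein, it has no infinitesimal Einstein deformation either, and we compute its coindex. The flag manifold $\SU_3/T^2$ is thus the only irreducible homogeneous example, in any dimension, with deformations of either kind.
\end{abstract}

\maketitle

\section{Introduction}

Nearly K\"ahler manifolds, i.e.\ almost Hermitian manifolds with $(\n_XJ)X=0$, have been studied since the work of Gray \cite{gray}. They are called strict if $\n_XJ\ne0$ for all $X\neq0$. Nagy \cite{nagy1,nagy2} proved that complete strict examples are compact with finite fundamental group. He also showed that their universal covers are products of 6-manifolds, homogeneous spaces and twistor spaces of positive quaternion-K\"ahler manifolds. In dimension 6 the homogeneous examples are the 3-symmetric spaces $S^6$, $S^3\times S^3$, $\CM\mathrm P^3$ and $F(1,2)=\SU_3/T^2$ (Butruille \cite{but}). Inhomogeneous ones were found by Foscolo and Haskins \cite{fh} and, very recently, by Zhou \cite{zhou}.

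The deformation theory has been developed in dimension 6, starting with \cite{mns,ms2}. Using the Hermitian Laplace operator $\bar\Delta$, Moroianu and Semmelmann \cite{ms} showed that $S^3\times S^3$ and $\CM\mathrm P^3$ have no infinitesimal nearly K\"ahler or Einstein deformations, while on $F(1,2)$ both spaces are isomorphic to $\su_3$. The latter deformations are obstructed, as proved by Foscolo \cite{fos} for the nearly K\"ahler equation and by Schwahn \cite{sch1} for the Einstein equation. Schwahn also computed the coindex of these metrics.

In higher dimensions, genuine families of nearly K\"ahler structures are controlled by Nagy's theorem together with LeBrun's rigidity theorem \cite{leb}. The flag manifold shows that this does not settle the linearized problem, and it says nothing about Einstein deformations. For those, the closest work is \cite{sch2}, where Schwahn proves by computer the stability or semistability of finitely many normal homogeneous spaces. His computations overlap with ours on individual spaces with simple isometry group. Invariant tensors on such spaces were treated by E.~and J.~Lauret \cite{ll}. We refer to \cite{ss} for a survey.

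Let $M$ be compact, simply connected and strict nearly K\"ahler. Our first main result is that {\em the space $\NK(M)$ of infinitesimal nearly K\"ahler deformations is the direct sum of the corresponding spaces of the 6-dimensional irreducible factors of $M$} (Theorem \ref{A}). For homogeneous $M$ of any dimension, it therefore consists of one copy of $\su_3$ for each factor $F(1,2)$. Our second main result is that {\em if $M$ is irreducible, Einstein and of dimension greater than 6, then it has no infinitesimal Einstein deformation} (Theorem \ref{B}). This covers three infinite families with simple isometry group, all Ledger--Obata spaces $L^3/L$, and eight further spaces. We also obtain the coindex in every case. Irreducibility cannot be dropped here, and we count the infinitesimal Einstein deformations of all homogeneous products (Corollary \ref{C}). The inhomogeneous 6-manifolds remain open: we do not decide whether they are rigid.

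After some algebraic preliminaries, we linearize the structure equations in Section 3. Section 4 contains the main analytic tool, an identity which writes the linearized Einstein operator as a sum of squares on every $\bar\Delta$-eigenspace with eigenvalue at least 12. Its equality case consists of nearly K\"ahler deformations. The eigenvalues below 12 are examined in Section 5, and the conclusions are drawn in Section 6.

\section{Preliminaries on nearly K\"ahler manifolds}

Throughout, $(M,g,J)$ is compact, simply connected and strict nearly K\"ahler. We call it {\em irreducible} if $TM$ has no proper non-zero $J$-invariant $\n$-parallel subbundle. In general $M=M_1\times\dots\times M_l$ with irreducible factors.

Put $A_X=J(\n_XJ)$. The canonical Hermitian connection $\nb=\n-\frac12A$ has torsion $-A$, and $\psi(X,Y,Z)=g(A_XY,Z)$ is a 3-form of type $(3,0)+(0,3)$. Conversely, an almost Hermitian manifold having a Hermitian connection with torsion of this kind is nearly K\"ahler. Write $T^+=T^{1,0}M$ and $T^-=T^{0,1}M$. Then $A(T^+,T^+)\subset T^-$ and $A(T^+,T^-)=0$. It is well known that $\nb\psi=0$ and that the curvature $\bar R$ is pair symmetric and of type $(1,1)$. The first Bianchi identity reads
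\begin{equation}\label{bi}
\bar R(X,\bar Z)Y-\bar R(Y,\bar Z)X=-A_{A_XY}\bar Z,\qquad X,Y,Z\in T^+.
\end{equation}
A $\nb$-parallel splitting $TM=W\oplus W^\perp$ with $\psi\in\Lambda^3W\oplus\Lambda^3W^\perp$ is $\n$-parallel. We say in this case that $\psi$ {\em splits}.

We sum over repeated indices, with $\{e_i\}$ an orthonormal frame of $TM$ and $\{E_a\}$ a unitary frame of $T^+$. Thus $A_{E_a}E_b=\psi_{abc}\bar E_c$. Consider the Hermitian endomorphisms
$$r=-A_{e_i}A_{e_i}>0,\qquad \kappa X=\bar R(X,e_i)e_i .$$
They satisfy $\Ric=\kappa+\frac14r$, and the trace of (\ref{bi}) gives
\begin{equation}\label{kr}
\bar R(E_a,\bar E_a)=\kappa-r\quad\text{on }T^+ .
\end{equation}
By pair symmetry, $\kappa$ is a sum of products of elements of the holonomy algebra of $\nb$. Hence $\kappa$ and $r$ commute with every $\nb$-parallel endomorphism, and in particular with each other.

\begin{elem}\label{par}
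{\rm(i)} In a frame diagonalizing $r$ and $\kappa$, one has $2\kappa_a=r_b+r_c$ whenever $\psi_{abc}\ne0$. In particular $\kappa>0$.

{\rm(ii)} A $\nb$-parallel form $\psi'$ of type $(3,0)+(0,3)$ which is pointwise orthogonal to $\fu(TM)\cdot\psi$ is a real linear combination of the 3-forms of the factors $M_i$.
\end{elem}

\begin{proof}
Let $\psi'$ be parallel and put $\rho_{b\bar e}=\psi'_{bxy}\bar\psi_{exy}$. With $R_{a\bar bc\bar d}=g(\bar R(E_a,\bar E_b)E_c,\bar E_d)$, the equation $\bar R(E_a,\bar E_z)\cdot\psi'=0$ contracts to
$$R_{a\bar zb\bar d}\psi'_{dcz}+R_{a\bar zc\bar d}\psi'_{bdz}+\kappa_{a\bar d}\psi'_{bcd}=0.$$
By (\ref{bi}) and pair symmetry, $R_{a\bar zb\bar d}-R_{a\bar db\bar z}=-\psi_{abe}\bar\psi_{ezd}$. Therefore
\begin{equation}\label{rho}
2\kappa_{a\bar d}\psi'_{dbc}=\rho_{b\bar e}\psi_{aec}+\rho_{c\bar e}\psi_{abe}.
\end{equation}
For $\psi'=\psi$ we have $\rho=r$, which gives (i).

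The orthogonality in (ii) means that $\rho$ is Hermitian. As $\rho$ is parallel, we can diagonalize $\rho,r,\kappa$ simultaneously. By (\ref{rho}), $\psi'_{abc}=0$ whenever $\psi_{abc}=0$. Otherwise the ratio $\lambda=\psi'_{abc}/\psi_{abc}$ satisfies $\lambda(r_b+r_c)=\rho_b+\rho_c$ and the two cyclic analogues, so
$$\lambda=\rho_a/r_a=\rho_b/r_b=\rho_c/r_c.$$
Thus $\psi$ splits along the eigenbundles of the parallel endomorphism $\rho r^{-1}$. This endomorphism preserves each $TM_i$, since $\kappa>0$ prevents the holonomy of $M_i$ from having fixed vectors. It is therefore a constant on each $TM_i$.
\end{proof}

By (i), $\Ric_a=\frac12(r_a+r_b+r_c)-\frac14r_a$ whenever $\psi_{abc}\neq0$. Consequently
\begin{equation}\label{ein}
\Ric=5g\quad\Longrightarrow\quad r=\kappa=4\,\id .
\end{equation}

Let $\fs\subset\fu(TM)$ be the stabilizer of $\psi$. It contains the holonomy algebra of $\nb$. Let $\K$ be the bundle of tensors $R'\in\Lambda^2\otimes\fs$ such that the cyclic sum of $R'(X,Y)Z$ vanishes. The following dichotomy is a variant of arguments of Cleyton and Swann \cite{cs} and Nagy \cite{nagy1,nagy2}.

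\begin{elem}\label{dich}
Let $M$ be irreducible, with $\dim M>6$ and $\K\ne0$. Then there is an $\fs$-invariant parallel splitting $TM=H\oplus V$ with the following properties. The bundle $V^+$ is spanned by one vector $E_0$, and $H^+$ has rank $2n\ge4$. Up to permutation and conjugation, the only non-zero components of $\psi$ are $\sigma_{bc}=\psi_{0bc}$ with $1\le b,c\le 2n$. Finally $\sigma\sigma^*=\lambda\,\id$ for a constant $\lambda>0$. Such a manifold is not Einstein.
\end{elem}

\begin{proof}
The values of the elements of $\K$ span an ideal $\fb\subset\fs$. We use Berger's theorem \cite{ber,sim}. It states that $\fb$ is a direct sum of ideals, each acting irreducibly on one summand of an orthogonal decomposition and trivially on the others. Moreover each ideal is on Berger's list or is the isotropy algebra of an irreducible symmetric space.

Let $\fb_1$ be one of these ideals, acting on $W$. The subspace $W$ is invariant under $J$ and $\fs$, so it defines a parallel subbundle. Since $\fb_1$ commutes with $J$, either it contains $J|_W$, or it is $\su(k)$ or $\mathfrak{sp}(k)$ in the standard representation. By strictness, $\Lambda^pW^+$ has a non-zero $\fb_1$-invariant for some $p\in\{1,2,3\}$. This leaves only $\su(3)$ and $\mathfrak{sp}(k)$. In the first case $\psi$ splits off $W$, so $\dim M=6$. In the second, $V^+:=A(W^-,W^-)$ is an $\fs$-invariant line. Let $E_0$ be a unit vector in it.

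For $X,Z\in T^+$ orthogonal to $E_0$, pair symmetry gives $\bar R(E_0,\bar Z)=0$. So (\ref{bi}) yields $A_{A_XE_0}\bar Z\in V^+$. Put $H^-=A_{E_0}T^+$. The last relation says that every non-zero component of $\psi$ involving $H$ also involves $V$. Hence $\psi$ splits off $H\oplus V$, which is therefore all of $TM$, and $\sigma$ is non-degenerate.

On $H^+$ we have $r=2\sigma\sigma^*$. As $\sigma$ is skew, $\sigma_{bc}\ne0$ implies $r_b=r_c$, and Lemma \ref{par}(i) then gives $r_b=\kappa_0$. So $r=2\lambda$ on $H$ and $r=2n\lambda$ on $V$. Since $n\ge2$, (\ref{ein}) excludes the Einstein condition.
\end{proof}

\section{The infinitesimal nearly K\"ahler deformations}

\subsection{The linearized structure equation}
An infinitesimal nearly K\"ahler deformation is a pair $(\dot g,\dot J)$ such that $(g+\e\dot g,J+\e\dot J)$ is nearly K\"ahler modulo $\e^2$. Lie derivatives and constant rescalings of the factors are called {\em trivial}, and $\NK(M)$ is the quotient by the trivial deformations. In dimension 6 this is the space studied in \cite{mns,ms}, except that $\NK(S^6)=0$, because the deformations of $S^6$ are induced by isometries.

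Write $\dot g=g(u\cdot,\cdot)+g(\cdot,u\cdot)$ and $\dot J=[J,u]$, where $u\in\End\, TM$ is unique up to $\fu(TM)$. We transport the deformed structure to the fixed Hermitian bundle $(TM,g,J)$ by $\id+\e u$. It is nearly K\"ahler modulo $\e^2$ exactly when there are $\alpha\in\Omega^1(\fu(TM))$ and a form $\psi'=g(A'_\cdot\cdot,\cdot)$ of type $(3,0)+(0,3)$ such that $\nb+\e\alpha$ has torsion $-A-\e A'$. Explicitly,
\begin{equation}\label{lin}
(\nb_Xu)Y-(\nb_Yu)X+\alpha_XY-\alpha_YX=uA_XY-A_{uX}Y-A_XuY-A'_XY .
\end{equation}
Three kinds of solutions $(u,\alpha,\psi')$ will be used:
\begin{itemize}
\item gauge changes $(f,-\nb f,f\cdot\psi)$, where $f$ is a section of $\fu(TM)$;
\item rescalings $(c\,\id,0,-c\psi)$, applied to one factor at a time;
\item Lie derivatives $(\nb\xi+A_\cdot\xi,\ \bar R(\xi,\cdot),\ 0)$.
\end{itemize}

\begin{epr}\label{norm}
Up to gauge changes and rescalings, every solution of $(\ref{lin})$ has $\psi'=0$ and $\alpha\in\Omega^1(\fs)$.
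\end{epr}

\begin{proof}
We first recall why $\nb\psi=0$, in order to see that the proof is valid modulo $\e^2$. The first Bianchi identity says that the cyclic sum over $X,Y,Z$ of
$$g(\bar R(X,Y)Z,W)+(\nb_X\psi)(Y,Z,W)-g(A_XY,A_ZW)$$
vanishes. If all four vectors are in $T^+$, only the middle term survives. It follows that $(\nb_W\psi)(X,Y,Z)$ is totally skew, and then that it is zero. For $X\in T^-$ and $Y,Z,W\in T^+$ we get $(\nb_X\psi)(Y,Z,W)=g(\bar R(Y,Z)W,X)$. The cyclic sum of the right-hand side over $Y,Z,W$ vanishes by the same identity, so this component is zero too.

These steps are linear, so they apply to the deformed structure and give $\nb\psi'+\alpha\cdot\psi=0$. After a gauge change, $\psi'$ is orthogonal to the parallel subbundle $\fu(TM)\cdot\psi$. The two terms are then orthogonal, so both vanish. By Lemma \ref{par}(ii), a rescaling removes $\psi'$.
\end{proof}

From now on all solutions are normalized in this way.

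\subsection{The case $\K=0$}
The right-hand side of (\ref{bi}) is parallel and $\fs$-invariant. Thus $\nb_X\bar R$ and $f\cdot\bar R$, for $f\in\fs$, lie in $\K$. If $\K=0$ they vanish, and Nomizu's construction \cite{nom} makes $\fs\oplus TM$ a bundle of Lie algebras, with
\begin{equation}\label{nomizu}
[f,X]=fX,\qquad [X,Y]=A_XY-\bar R(X,Y).
\end{equation}
The connection $D_X=\nb_X+\ad_X$, a version of Kostant's connection \cite{kos}, has curvature $\ad(\bar R(X,Y)-A_XY+[X,Y])=0$.

\begin{epr}\label{flat}
If $\K=0$, then $\NK(M)=0$.
\end{epr}

\begin{proof}
In the deformed frame, the curvature of $\nb+\e\alpha$ is $\bar R+\e R'$, where
$$R'(X,Y)=d^{\nb}\alpha(X,Y)-\bar R(uX,Y)-\bar R(X,uY).$$
This tensor is $\fs$-valued. Since the torsion is unchanged, the Bianchi identity gives $R'\in\K$, so $R'=0$. This equation and (\ref{lin}) are the two components of $d^D(\alpha+u)=0$. As $M$ is simply connected, $\alpha+u=D(f+\xi)$ for some section $f+\xi$. So $u=\nb\xi+A_\cdot\xi-f$ is a Lie derivative up to gauge.
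\end{proof}

\subsection{The twistor case}
Here we adapt LeBrun's use of the Kodaira vanishing theorem \cite{leb}.

\begin{epr}\label{tw}
In the situation of Lemma \ref{dich}, $\NK(M)=0$.
\end{epr}

\begin{proof}
Let $\theta^0,\dots,\theta^{2n}$ be the dual coframe. Put $\zeta=\bar\theta^0$, a 1-form with values in the line bundle $L=V^-$. Writing $d$ also for the covariant exterior derivative, the torsion equation is
\begin{equation}\label{str}
d\zeta=-\tfrac12\sigma_{bc}\theta^b\wedge\theta^c,\qquad d\theta^c=-\bar\sigma_{bc}\,\zeta\wedge\bar\theta^b\qquad(b,c\geq1).
\end{equation}
So the almost complex structure $I$ with $(1,0)$-forms $\theta^1,\dots,\theta^{2n},\zeta$ is integrable. In this proof, types refer to $I$.

The curvature $F$ of $L$ is imaginary and satisfies $F\wedge\zeta=dd\zeta=\lambda\theta^c\wedge\bar\theta^c\wedge\zeta$. Together with $dF=0$, this forces
\begin{equation}\label{F}
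F=\lambda(\theta^c\wedge\bar\theta^c+2\zeta\wedge\bar\zeta).
\end{equation}
Thus $L$ is a positive holomorphic line bundle and $\Omega=iF$ is a K\"ahler form. The section $\zeta\wedge(d\zeta)^n$ of $K_M\otimes L^{n+1}$ is holomorphic and has constant norm, so $\Omega$ has Ricci form $(n+1)\Omega$. The triple $(I,H,\Omega)$ determines $(g,J)$.

By Proposition \ref{norm}, (\ref{str}) and (\ref{F}) also hold for the deformed structure. If $\alpha$ acts on $L$ by the imaginary 1-form $\alpha_L$, then
\begin{equation}\label{dz}
d\dot\zeta+\alpha_L\wedge\zeta=-\sigma_{bc}\dot\theta^b\wedge\theta^c .
\end{equation}
Hence $\dot\zeta^{0,1}$ is $\bar\partial$-closed. It is $\bar\partial$-exact, because $H^1(M,L)=0$ by Kodaira's theorem. The Lie derivative along $\xi$ has
\begin{equation}\label{lie}
\dot\zeta=d(\zeta(\xi))-\sigma_{bc}\theta^b(\xi)\theta^c .
\end{equation}
Choosing first $\zeta(\xi)$ and then $\theta^b(\xi)$, we can therefore arrange that $\dot\zeta=f\zeta$. A gauge change in $\fs$ makes the function $f$ real.

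Write $\partial f=f_c\theta^c+f_0\zeta$, and let $w^b$ be the $\zeta$-coefficient of $\dot\theta^b$. Comparing components in (\ref{dz}), we find that $\dot\theta^b$ has type $(1,0)$, that $\alpha_L=\partial f-\bar\partial f$, and that $\sigma_{bc}w^b=2f_c$. In particular $I$ and $H$ do not vary, and $\dot F=-2\partial\bar\partial f$. By (\ref{F}) and (\ref{str}), the $\theta^c\wedge\bar\zeta$-component of the last equation is
$$\lambda\bar w^c=-2(\nb_{E_c}\bar f_0-\sigma_{bc}\bar f_b).$$
Since $\lambda\bar w^c=-2\sigma_{bc}\bar f_b$, we obtain
\begin{equation}\label{cont}
\nb_{E_c}\bar f_0=2\sigma_{bc}\bar f_b .
\end{equation}

The form $\zeta\wedge(d\zeta)^n$ varies by the factor $1+\e(n+1)f$, and its norm stays the same constant. Hence $\tr_\Omega\dot\Omega=2(n+1)f$, that is, $-\tr_\Omega(i\partial\bar\partial f)=(n+1)f$. By Matsushima's theorem \cite{mat}, the $\Omega$-gradient of such an eigenfunction is holomorphic. So the real vector field $\xi$ with
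$$\theta^b(\xi)=\bar f_b/\lambda,\qquad \zeta(\xi)=\bar f_0/(2\lambda)$$
preserves $I$. It preserves $H$ by (\ref{lie}) and (\ref{cont}). Finally $\xi\lrcorner F=\bar\partial f-\partial f$, so $\mathcal L_\xi F=-\dot F$. The deformation is thus the Lie derivative along $-\xi$.
\end{proof}

\subsection{Products}
We can now state the first main result.

\begin{ath}\label{A}
Let $M=M_1\times\dots\times M_l$ be a compact simply connected strict nearly K\"ahler manifold, with irreducible factors $M_i$. Then
$$\NK(M)\cong\bigoplus_{\dim M_i=6}\NK(M_i).$$
If $M$ is homogeneous, then $\NK(M)\cong(\su_3)^a$, where $a$ is the number of factors $F(1,2)$.
\end{ath}

\begin{proof}
Strict factors have dimension at least 6. Those of higher dimension have $\NK(M_i)=0$ by Lemma \ref{dich} and Propositions \ref{flat} and \ref{tw}. It remains to prove that $\NK$ is additive.

Write $M=M_i\times M'$, and let $\pi_i$ be the projection onto $TM_i$. For $f\in\fs$, $X\in TM_i$ and $Y,Z\in TM'$, the invariance of $\psi$ gives $\psi(fX,Y,Z)=0$. By strictness, $\fs$ therefore preserves $TM_i$.

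Applying (\ref{lin}) to two vectors in $TM'$ shows that $\pi_iu$ restricts to a closed $T_xM_i$-valued 1-form on each slice $\{x\}\times M'$. It is thus the differential along $M'$ of a section $\xi_i$ of $TM_i$. After subtracting the Lie derivative along $\sum\xi_i$, the endomorphism $u$ preserves every $TM_i$. For $X\in TM_i$ and $Y\in TM'$, (\ref{lin}) now gives $(\nb_Yu)X=-\alpha_YX$. So the deformation induced on $M_i\times\{y\}$ does not depend on $y$, and the given deformation is a sum of deformations of the factors. If such a sum is trivial, restriction to the slices shows that each summand is trivial.

The last assertion follows from \cite{but} and \cite{ms}.
\end{proof}

\section{The Hermitian and the Lichnerowicz Laplace operators}

Assume from now on that $\Ric=5g$. A symmetric 2-tensor is a {\em tt-tensor} if it is trace-free and divergence-free. The space $\mathcal E(g)$ of infinitesimal Einstein deformations is the kernel of $\Delta_L-10$ on tt-tensors, where $\Delta_L$ is the Lichnerowicz Laplacian. The {\em coindex} of $g$ is the number of negative eigenvalues of $\Delta_L-10$ on tt-tensors.

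Let $M$ be irreducible with $\dim M>6$. By Lemma \ref{dich} we have $\K=0$, so $\bar R$ is parallel. Hence $M=G/K$ and $\nb$ is the canonical homogeneous connection. Here $\fg=\fk\oplus\fm$, where $\fk$ is the holonomy algebra and the bracket is (\ref{nomizu}). The map which is the identity on $\fk$ and $\exp(\frac{2\pi}3J)$ on $\fm$ is an automorphism of order 3. The Killing form $B$ equals $-g((2\kappa+r)\cdot,\cdot)=-12g$ on $\fm$, so $G$ is compact and semisimple. The homogeneous 6-manifolds have the same description, and they are allowed in this section.

We use $-B/12$ on $\fg$ and take Casimir operators to be non-negative. The Hermitian Laplace operator is $\bar\Delta=\nb^*\nb+q(\bar R)$. By \cite[Lemma 5.2]{ms}, it is the Casimir operator of $G$, and $q(\bar R)$ is the Casimir operator $C$ of $K$. By \cite[Lemma 3.1]{sch2}, on symmetric tensors we have
\begin{equation}\label{P}
P:=\Delta_L-\bar\Delta=P_1+P_0,\qquad P_1=-(A_{e_i})_*\nb_{e_i},\qquad P_0=-\tfrac12(A_{e_i})_*(A_{e_i})_*.
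\end{equation}
The operator $P$ commutes with $\bar\Delta$, and $P_1$ exchanges Hermitian and anti-Hermitian tensors. On anti-Hermitian tensors $P_0=4$, while on Hermitian ones $P_0h=4h-h(A_{e_i}\cdot,A_{e_i}\cdot)$.

Norms of complex tensors are sums over all indices. For a section $\beta$ of $(T^+)^*\otimes(T^\pm)^*$ and $X,Y\in T^+$, put
$$\partial\beta(X,Y,Z)=(\nb_X\beta)(Y,Z)-(\nb_Y\beta)(X,Z),\qquad\delta\beta=(\nb_{\bar E_a}\beta)(E_a,\cdot).$$
These operators satisfy the same Weitzenb\"ock formula as on a Hermitian symmetric space.

\begin{elem}\label{wb}
If $\bar\Delta\beta=\mu\beta$, then $\|\partial\beta\|^2+2\|\delta\beta\|^2=\mu\|\beta\|^2$.
\end{elem}

\begin{proof}
By (\ref{kr}) and (\ref{ein}), $\sum_a\|\nb_{E_a}\beta\|^2=\frac12((\mu-C)\beta,\beta)$. Since $A(T^+,T^-)=0$, two integrations by parts give
$$\tfrac12\|\partial\beta\|^2=\tfrac12((\mu-C)\beta,\beta)-\|\delta\beta\|^2+\big((\bar R(\bar E_c,E_a)\beta)(E_c,\cdot),\beta(E_a,\cdot)\big).$$
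For an orthonormal basis $\{f_j\}$ of $\fk$ we have $\bar R(X,Y)=-g(f_jX,Y)f_j$. So the last term is $-(f_j^{(1)}f_j\beta,\beta)$, where $f_j^{(1)}$ acts on the first slot only. The Casimir operator of each slot is 4, whence $-f_j^{(1)}f_j=\frac12(C+4-4)=\frac12C$.
\end{proof}

For a real symmetric tensor $h$, put $\phi_{a\bar b}=h(E_a,\bar E_b)$ and $\chi_{ab}=h(E_a,E_b)$. Thus $|h|^2=2|\phi|^2+2|\chi|^2$. For $X,Y,Z\in T^+$ define
$$t(X,Y,Z)=h(A_XY,Z),\qquad \tilde t(X,Y,\bar Z)=h(A_XY,\bar Z),$$
and let $t^0$ be the totally skew part of $t$. By (\ref{ein}), $|t|^2=4|\phi|^2$ and $|\tilde t|^2=4|\chi|^2$. Since $t_{acb}\bar t_{cba}=\langle(4-P_0)\phi,\phi\rangle$, we also have
\begin{equation}\label{t}
|t^0|^2=4|\phi|^2-\tfrac23\langle P_0\phi,\phi\rangle,\qquad|t-t^0|^2=\tfrac23\langle P_0\phi,\phi\rangle .
\end{equation}
So $0\le P_0\le6$. Moreover $P_0=6$ on the tensors $g(Jf\cdot,\cdot)$ with $f\in\fk$, because for these $t^0=0$.

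\begin{epr}\label{sos}
If $\bar\Delta h=\mu h$, then
\begin{align*}
\tfrac12((\Delta_L-10)h,h)={}&(\mu-12)\big(\|\phi\|^2+\tfrac12\|\chi\|^2\big)\\
&+\tfrac12\|t^0\|^2+\|\delta\chi\|^2+\tfrac12\|\partial\chi-2(t-t^0)\|^2 .
\end{align*}
Moreover $(\Delta_Lh,h)\ge\min(\mu,4+\frac\mu3)\|h\|^2$.
\end{epr}

\begin{proof}
The contribution of $\chi$ to $(P_1h)(E_b,\bar E_e)$ is $\bar\psi_{aec}(\nb_{E_a}\chi)_{cb}$. Its $L^2$-product with $\phi$ is $-\frac12(\partial\chi,t)$. The totally skew part of $\partial\chi$ vanishes, because $\chi$ is symmetric. As $P_1$ is self-adjoint, we get
$$\tfrac12(Ph,h)=(P_0\phi,\phi)+4\|\chi\|^2-2\re(\partial\chi,t-t^0).$$
The identity follows on expanding the last square and using Lemma \ref{wb} and (\ref{t}). For the inequality, use instead $2\re(\partial\chi,t-t^0)\le\frac23\|\partial\chi\|^2+\frac32\|t-t^0\|^2$.
\end{proof}

\begin{ecor}\label{high}
On the $\mu$-eigenspace of $\bar\Delta$, one has $\Delta_L>10$ if $\mu>12$, and $\Delta_L\ge10$ if $\mu=12$. If $\bar\Delta h=12h$ and $\Delta_Lh=10h$, then $(2h,[J,h])$ is an infinitesimal nearly K\"ahler deformation.
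\end{ecor}

\begin{proof}
Only the last assertion needs proof. In that case $t^0=0$, $\delta\chi=0$ and $\partial\chi=2t$. Lemma \ref{wb} gives $\|\partial\chi\|^2=12\|\chi\|^2$, hence $4\|\phi\|^2=3\|\chi\|^2$ and $\|\partial\phi\|^2\le9\|\chi\|^2$. Integration by parts gives $(\partial\phi,\tilde t)=(\partial\chi,t)=6\|\chi\|^2$. Therefore
$$\|\partial\phi-\tfrac32\tilde t\|^2\le(9-18+9)\|\chi\|^2=0 .$$

For $u=h$ and $A'=0$, equation (\ref{lin}) has a unique solution $\alpha\in\Omega^1(\mathfrak{so}(TM))$. The Koszul formula gives
\begin{align*}
g(\alpha_XY,Z)={}&(\nb_Yh)(Z,X)-(\nb_Zh)(Y,X)\\
&+\tfrac12\big(h(A_XY,Z)+h(A_ZX,Y)-3h(A_YZ,X)\big).
\end{align*}
Let $Y,Z\in T^+$. For $X\in T^+$ this expression equals $(\partial\chi-2t)(Y,Z,X)$, since $t^0=0$. For $X\in T^-$ it equals $(\partial\phi-\frac32\tilde t)(Y,Z,X)$. Both vanish, so $\alpha$ takes values in $\fu(TM)$.
\end{proof}

\section{The small eigenvalues on Einstein 3-symmetric spaces}

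\subsection{The spaces and their invariant tensors}
Let again $\dim M>6$. By irreducibility, $\fg$ is either simple or a sum $\fl\oplus\fl\oplus\fl$ of three cyclically permuted simple ideals. We use the classification of Wolf and Gray \cite{wg}. For simple $\fg$, outer automorphisms of order 3 give $\Spin_8/G_2$ and $\Spin_8/\mathrm{PSU}_3$. In the inner non-symmetric case, $K$ is determined by a simple root of mark 3, by a simple root of mark 2, or by two simple roots of mark 1. Accordingly $K$ has a center of dimension 0, 1 or 2, and $\fm^+$ has 1, 2 or 3 inequivalent irreducible summands.

By (\ref{kr}), (\ref{ein}) and pair symmetry, $\fk\subset\su(\fm^+)$. For mark 2 we have $\fm^+=\fg_1\oplus\fg_{-2}$, and this condition means $\dim\fg_1=2\dim\fg_2$. When there are three summands, it means that they have equal dimensions. The spaces which remain are those in the following table (cf.\ \cite{wz}). The second column will be established in Theorem \ref{B}.

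\medskip
\begin{center}\small
\begin{tabular}{l|l}
$M$ & coindex\\ \hline
$\SU_{3n}/\mathrm S(\U_n\times\U_n\times\U_n)$, $n\ge2$ & $2$\\
$\SO_{3n-1}/\U_n\times\SO_{n-1}$, $n\ge3$ & $2$ if $n=3$; \ $1$ if $n\ge4$\\
$\Sp_{3n-1}/\U_{2n-1}\times\Sp_n$, $n\ge2$ & $45$ if $n=2$; \ $120$ if $n=3$; \ $1$ if $n\ge4$\\
$L^3/L$, $L=\Sp_n$, $2\le n\le9$ & $2+3(n-1)(2n+1)$\\
$L^3/L$, any other simple $L\ne\SU_2$ & $2$\\
$E_6/\Spin_8\cdot T^2$, \ $\Spin_8/G_2$ & $2$\\
$\Spin_8/\mathrm{PSU}_3$, \ $F_4/\SU_3\cdot\SU_3$, \ $E_6/(\SU_3)^3$ & $0$\\
$E_7/\SU_3\cdot\SU_6$, \ $E_8/\SU_9$, \ $E_8/\SU_3\cdot E_6$ & $0$
\end{tabular}
\end{center}
\medskip

Invariant trace-free symmetric tensors are $\nb$-parallel, hence tt, and $\Delta_L=P_0$ on them. In the inner case they are the tensors $g(Jf\cdot,\cdot)$ with $f$ central in $\fk$, and the eigenvalue is 6. On $L^3/L$ and $\Spin_8/G_2$ they form a plane of anti-Hermitian tensors, and the eigenvalue is 4. On $\Spin_8/\mathrm{PSU}_3$ there are none.

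By a {\em mode} we mean an irreducible $G$-module $U$ with $\Hom_K(U,\Sym^2\fm^\CM)\ne0$. On the corresponding isotypical component, $\bar\Delta$ is the Casimir eigenvalue $\mu$ of $U$, and $P$ acts on this $\Hom$-space. We must examine the modes with $0<\mu<12$.

If $U$ has a $K$-fixed vector, it gives functions $f$ with $\Delta f=\mu f$. Then $fg$ and the trace-free Hessian $\n^2_0f$ lie in $\ker P$ and are orthogonal to all tt-tensors. By Obata's theorem, $\n^2_0f\ne0$.

\subsection{The spaces with simple $G$}\label{simple}
In the inner case the center of $G$ lies in $K$, so the highest weight of a mode is in the root lattice. By Freudenthal's formula, the only non-zero such weight with $\mu<12$ is the highest short root of a non-simply-laced $\fg$. In the outer case, only the three 8-dimensional modules of $\Spin_8$ have $0<\mu<12$. Apart from the symplectic family, treated in \ref{sp}, this leaves four cases.

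(a) For $\SO_{3n-1}$ with $n\ge4$ even, $U=\CM^{3n-1}=E\oplus\bar E\oplus W$ and $\mu=2(3n-2)/(n-1)>6$. Here $\fm^+=E\otimes W\oplus\Lambda^2\bar E$. The $\SO(W)$-invariant part of $\Sym^2\fm$ has even weights under the center of $\U_n$, so $E$ and $\bar E$ do not occur. The module $W$ has weight zero, and it occurs only for $n=4$, as the copy of $\mathfrak{so}_3\subset\fk$ in $\End\,\fm^+$.

(b) For $F_4$ we have $U=(1,8)\oplus(3,3)\oplus(\bar3,\bar3)$, $\mu=8$ and $\fm^+=(3,\bar6)$, where modules are denoted by their dimensions. No summand of $U$ occurs in $\Sym^2\fm^+$. Only $(1,8)\subset\fk$ occurs in $\End\,\fm^+$, and it occurs once.

(c) For $\Spin_8/\mathrm{PSU}_3$ we have $U\cong\fk^\CM$, $\mu=7$ and $\fm^+=10$. Moreover $\Sym^2\fm^+=28\oplus27$ and $\End\,\fm^+=1\oplus8\oplus27\oplus64$.

In these three cases all tensors of the mode have the form $g(Jf\cdot,\cdot)$ with $f$ taking values in $\fk$. So $\Delta_L=\mu+6>10$.

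(d) For $\Spin_8/G_2$ we have $U=1\oplus7$, $\mu=7$ and $\fm^+=7$. The trace-free part of the $\Hom$-space is the sum of a Hermitian line and an anti-Hermitian plane. This plane contains a line killed by $P_1$, on which $P=4$. On the orthogonal complement of that line, $P$ has trace at least 4 and kills $\n^2_0f$. So $\Delta_L\ge11$ on tt-tensors.

\subsection{The spaces $L^3/L$}\label{lo}
Let $L\ne\SU_2$, and write $12c$ for Casimir eigenvalues of $L$, so that $c=1$ on $\fl$. The only non-trivial irreducible modules with $c<\frac12$ are the standard modules $E$, $\bar E$ of $\SU_n$ and $\Sp_n$, and these have $c\ge\frac5{12}$. All other non-trivial irreducible modules of these two groups have $c\ge\frac58$. The diagonal center acts trivially on every mode. Among the modules of the highest short root, only the $\Sp_n$-module $\Lambda^2_0E$ occurs in $\fl\otimes\fl$. Up to permuting the factors, the modes with $0<\mu<12$ are therefore:
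\begin{itemize}
\item[(I)] $U=\Lambda^2_0E\otimes\CM\otimes\CM$ for $\Sp_n$, with $\mu=12n/(n+1)$;
\item[(II)] $U=E\otimes\bar E\otimes\CM$, with $\mu=12(n^2-1)/n^2$ for $\SU_n$ and $\mu=6(2n+1)/(n+1)$ for $\Sp_n$.
\end{itemize}

We have $\fm=\fl\otimes\Pi$, where $\Pi=\{x\in\RM^3\mid\sum x_i=0\}$, and $A_{X\otimes x}=\ad_X\otimes s_x$. Here $s_x$ is coordinatewise multiplication by $x$ followed by projection to $\Pi$. It is symmetric, with eigenvalues $\pm|x|/\sqrt6$. Furthermore
$$\Sym^2\fm=(\Sym^2\fl\otimes\Sym^2\Pi)\oplus(\Lambda^2\fl\otimes\Lambda^2\Pi).$$
The $K$-summands of $U$ which occur in $\Sym^2\fl$ are $\Lambda^2_0E$ in case (I). In case (II) they are $\CM$ together with $\fl$ (for $\SU_n$) or $\Lambda^2_0E$ (for $\Sp_n$). Each occurs once, and so contributes a copy of $\Sym^2\Pi$ to the $\Hom$-space. The space $\Lambda^2\fl\otimes\Lambda^2\Pi$ contributes nothing in case (I), and one dimension in case (II).

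\begin{elem}
The compression of $P$ to $\Hom_K(U,\Sym^2\fl\otimes\Sym^2\Pi)$ is block diagonal. In a suitable orthonormal basis, a summand of $U$ with Casimir eigenvalue $12c$ gives the block
$$\begin{pmatrix}2c&\nu c&0\\ \nu c&4&0\\0&0&4\end{pmatrix},$$
with $\nu=4$ in case {\rm(I)} and $\nu=2$ in case {\rm(II)}.
\end{elem}

\begin{proof}
The Hermitian line in $\Sym^2\Pi$ is spanned by the identity. Let $\{X_a\}$ be an orthonormal basis of $\fl$. For $b\in\Sym^2\fl$ of the given type, $b(\ad_{X_a}\cdot,\ad_{X_a}\cdot)=(12-6c)b$. Summing $s_x^2$ over an orthonormal basis of $\Pi$ gives $\frac13\id$. Hence $P_0=2c$ on the Hermitian line.

On the $\Hom$-space, $P_1F=(A_{e_i})_*\circ F\circ e_i$. The compression of $(A_{X\otimes x})_*$ is $\frac12(\ad_X)_*\otimes(s_x)_*$, and $(\ad_X)_*F=F\circ(X,X,X)$ by equivariance. On our summand of $U$,
$$(X_a,X_a,X_a)\circ(X_a\otimes x)=-12c\,\langle x,w\rangle,$$
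with $w=(1,0,0)$ in case (I) and $w=(\frac12,\frac12,0)$ in case (II). So $P_1$ compresses to $-6c\,(s_{w'})_*$, where $w'$ is the projection of $w$ to $\Pi$. This operator is off-diagonal, with eigenvalues $0$ and $\pm12c|w'|/\sqrt6$. Since $|w'|^2$ equals $\frac23$ and $\frac16$ in the two cases, the lemma follows.
\end{proof}

In case (I), $U$ occurs neither in functions nor in vector fields, so all its tensors are tt. With $c=n/(n+1)$, the operator $\Delta_L-10$ is the direct sum of $12c-6>0$ and
$$\begin{pmatrix}14c-10&4c\\4c&12c-6\end{pmatrix},\qquad\text{whose determinant is}\quad\frac{4(2n^2-21n+15)}{(n+1)^2}.$$
So $\Delta_L-10$ is invertible. It has one negative eigenvalue for $2\le n\le9$, and none for $n\ge10$. There are three such modes, each of dimension $(n-1)(2n+1)$.

In case (II), the blocks with $0<c\le1$ are positive definite. The block with $c=0$ is positive definite on its trace-free part. Thus $P$ is positive definite on a hyperplane of the trace-free part of the $\Hom$-space. Since $P$ kills $\n^2_0f$, it is positive definite on the orthogonal complement of this tensor. So $\Delta_L>\mu\ge10$ on tt-tensors.

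\subsection{The spaces $\Sp_{3n-1}/\U_{2n-1}\times\Sp_n$}\label{sp}
Put $k=2n-1$, with $n\ge2$. The remaining mode is the real module $U$ of trace-free quaternionic Hermitian matrices of size $k+n$. It has $\mu=10+\tau$, where $\tau=2-\frac4n$. We write elements of $\fm=\fm_1\oplus\fm_2$ and of $U$ as
$$X=\begin{pmatrix}y&z\\-z^*&0\end{pmatrix},\qquad\xi=\begin{pmatrix}a+bj&c\\c^*&d\end{pmatrix}.$$
Here $z\in\fm_1=\HM^{k\times n}$, and $y\in\fm_2$ is a complex symmetric matrix times $j$. The matrix $a$ is complex Hermitian and $b$ is complex skew. The metric is a multiple of $2|z|^2+|y|^2$. We have $Jz=iz$, $Jy=-iy$, $A_yz=yz$ and $A(\fm_2,\fm_2)=0$.

The $K$-summands of $U$ are given by $\tr d$, the trace-free parts $a_0$ and $d_0$, and $b$, $c$. They occur in $\Sym^2_0\fm$ with multiplicities $1,2,1,1,1$, and the last two are of complex type. Let $h_1,\dots,h_6$ be the following equivariant maps, normalized to unit length:
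\begin{gather*}
(\tr d)(|z|^2-|y|^2),\qquad\re\tr(zd_0z^*),\qquad\re\tr(y^*a_0y),\\
\re\tr(z^*a_0z),\qquad\re\tr(z^*bjz),\qquad\re\tr(c^*yz).
\end{gather*}
The first four are Hermitian and the last two are anti-Hermitian. Together with $h_5(J\cdot,\cdot)$ and $h_6(J\cdot,\cdot)$, they form an orthonormal basis of $\Hom_K(U,\Sym^2_0\fm)$.

Conjugation by $j$ normalizes $K$, commutes with $P$, reverses $J$ and fixes $h_1,\dots,h_6$. The two other basis vectors are therefore odd, and $\Delta_L=\mu+4>10$ on them. The vector fields in this mode are $\n f$ and $J\n f$, and the Lie derivative of $g$ along $J\n f$ is odd. So the even tt-tensors form the orthogonal complement of $\n^2_0f$ in the span of $h_1,\dots,h_6$.

With $p=\mathrm{diag}(0,\id_n)$, the Hessian is
$$\re\tr(\xi[X,[X,p]])=2\re\tr(z^*(a+bj)z)-2\re\tr(zdz^*)+2\re\tr(c^*yz).$$
We take norms with respect to $2|z|^2+|y|^2$. The terms in $d_0$, $a_0$, $b$, $c$ then have squared norms $4k|d_0|^2$, $4n|a_0|^2$, $4n|b|^2$, $2n|c|^2$. The corresponding summands of $U$ have dimensions $(n-1)(2n+1)$, $k^2-1$, $k(k-1)$, $4nk$, and $|\xi|^2=|a|^2+|b|^2+2|c|^2+|d|^2$. The trivial summand contributes $4(k+n)$, of which one third is trace-free. Hence $\n^2_0f$ is proportional to $v=\sum v_ih_i$, where
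\begin{gather*}
v_1^2=\tfrac13(3n-1),\qquad v_2^2=(4n^2-1)(n-1),\qquad v_3=0,\\
v_4^2=4n^2(n-1),\qquad v_5^2=2n(2n-1)(n-1),\qquad v_6^2=n^2(2n-1).
\end{gather*}

\begin{elem}
The compression of $P$ to the span of $h_1,\dots,h_5$ is
$$P'=(6)\oplus(2)\oplus\begin{pmatrix}4&\beta&0\\\beta&4-\frac1n&\gamma\\0&\gamma&4\end{pmatrix},\qquad\beta^2=4+\tfrac2n,\quad\gamma^2=16-\tfrac8n ,$$
and $\gamma v_4+4v_5=0$.
\end{elem}

\begin{proof}
On $h_1,\dots,h_4$ the compression is $P_0$, which preserves $K$-types. The tensor $h_1$ comes from the center of $\fk$, so $P_0h_1=6h_1$.

Let $\{y_e\}$ be an orthonormal basis of $\fm_2$. The skew-symmetry of $\psi$ and $r=4$ give $y_e^*y_e=2$. The identity $\sum\bar sa_0s=a_0^t$, where $s$ runs over a real orthonormal basis of the complex symmetric matrices, then gives
$$y_e^*a_0y_e=\frac2{k+1}a_0=\frac1na_0.$$
These two formulas yield the diagonal entries $4-2$ for $h_2$ and $4-\frac1n$ for $h_4$. The entry for $h_3$ is 4, because $A_X\fm_2\subset\fm_1$ for all $X$. Since $\su_k\subset\fk$, the operator $P_0$ has the eigenvalue 6 on the span of $h_3$ and $h_4$. This determines $\beta^2$.

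Now consider $P_1h_5=(A_{e_i})_*\circ h_5\circ e_i$. The terms with $e_i\in\fm_1$ take values in $\fm_1\otimes\fm_2$, so they are orthogonal to $h_1,\dots,h_4$. The terms with $e_i\in\fm_2$ take values in $\Sym^2\fm_1$ and depend only on $a_0$. So $h_5$ is coupled to $h_4$ alone. The $h_5$-component of $Pv=0$ reads $\gamma v_4+4v_5=0$, which determines $\gamma^2$.
\end{proof}

Let $v'=(v_1,\dots,v_5)$. As a check on these numbers, $Pv=0$ requires $\langle P'v',v'\rangle=4v_6^2$, and this identity does hold. In the basis $h_1,\dots,h_5,v$, the quadratic form of $\Delta_L-10=P+\tau$ has the matrix
$$\begin{pmatrix}P'+\tau&\tau v'\\ \tau v'^{\,t}&\tau|v|^2\end{pmatrix}.$$
Eliminating $h_1,h_2,h_3,h_5$, whose pivots are positive, leaves for $h_4$ the pivot
$$\Sigma=4-\frac1n+\tau-\frac{\beta^2+\gamma^2}{4+\tau}=\frac{2(2n-1)(2n-5)}{n(3n-2)} .$$
If $n=2$, then $\tau=0$ and $\Sigma<0$. So there is exactly one negative eigenvalue, and the kernel is spanned by $v$, which is not tt.

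If $n\ge3$, then $\tau>0$ and $P'+\tau>0$. The last pivot is $\tau\Gamma$, where $\Gamma=|v|^2-\tau\langle(P'+\tau)^{-1}v',v'\rangle$. Explicitly,
\begin{align*}
\Gamma&=v_6^2+\frac{6v_1^2}{6+\tau}+\frac{2v_2^2}{2+\tau}+v_4^2+\frac{4v_5^2}{4+\tau}-\frac{\tau v_4^2}{\Sigma}\Big(1+\frac{\gamma^2}{4(4+\tau)}\Big)^2\\
&=n^2(2n-1)+\frac{n(3n-1)}{2(2n-1)}+\frac{n(4n^2-1)}2-\frac{4n^2(n-1)(5n-3)(n^2-n+1)}{(2n-1)(2n-5)(3n-2)}\\
&=\frac{n^2(56n^4-272n^3+278n^2-89n+6)}{2(2n-1)(2n-5)(3n-2)} .
\end{align*}
The quartic equals $-567$ for $n=3$ and $1026$ for $n=4$, and it is clearly positive for $n\ge5$.

Thus 10 is never an eigenvalue on the tt-tensors of this mode. There is one smaller eigenvalue for $n=2$ and $n=3$, where $\dim U=44$ and $119$ respectively, and none for $n\ge4$.

\section{The infinitesimal Einstein deformations}

Collecting the results of the last two sections, we obtain the second main result.

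\begin{ath}\label{B}
Let $(M,g,J)$ be a compact simply connected irreducible strict nearly K\"ahler manifold of dimension greater than 6, with $g$ Einstein. Then $\mathcal E(g)=0$. Moreover $M$ is one of the spaces in the table of Section 5, and its coindex is the one listed there.
\end{ath}

\begin{proof}
The space of tt-tensors is $G$-invariant, so we may treat each eigenvalue $\mu$ of $\bar\Delta$ separately. Let $\mu\ge12$. Corollary \ref{high} shows that there is no contribution to the coindex, and that any $h\in\mathcal E(g)$ comes from a nearly K\"ahler deformation. By Theorem \ref{A}, $h=\mathcal L_\xi g+cg$ for some vector field $\xi$ and constant $c$. Since $h$ is tt, it vanishes.

For $\mu<12$, Section 5 shows that the eigenvalue 10 does not occur on tt-tensors. The smaller eigenvalues come from the invariant tensors, from case (I) of \ref{lo} with $n\le9$, and from \ref{sp} with $n\le3$. Adding their multiplicities gives the table.
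\end{proof}

An Einstein metric with $\mathcal E(g)=0$ is isolated in the moduli space of Einstein metrics up to scale \cite[Corollary 12.66]{besse}. Together with \cite{ms,sch1}, this gives the following.

\begin{ecor}
Let $M$ be a compact simply connected irreducible strict nearly K\"ahler Einstein manifold which is homogeneous or has dimension greater than 6. Then its metric is rigid as an Einstein metric.
\end{ecor}

Finally we turn to products, using Koiso's separation of variables \cite{koiso}. Here Einstein deformations occur which are not nearly K\"ahler deformations, for instance on $S^6\times S^3\times S^3$.

\begin{ecor}\label{C}
Let $M$ be a product of $l$ simply connected irreducible homogeneous strict nearly K\"ahler manifolds with $\Ric=5g$. Let $a,b,c,d$ be the numbers of factors $F(1,2)$, $\Sp_5/\U_3\times\Sp_2$, $(\Sp_2)^3/\Sp_2$ and $S^6$ respectively. Let $e$ be the number of factors of the form $L^3/L$ (including $S^3\times S^3$) or $\Spin_8/G_2$. Then
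$$\dim\mathcal E(g)=8a+(l-1)(44b+48c)+14de .$$
\end{ecor}

\begin{proof}
In dimension 6, the modes with $0<\mu<12$ have $\mu=6$ on $S^6$, $\mu=8$ on $\CM\mathrm P^3$ and $\mu=9$ on $S^3\times S^3$. With Section 5, this shows that every non-trivial mode of a factor has $\mu\ge6$. So $\Delta_L\ge6$ on these modes, by Proposition \ref{sos}. On functions, the eigenvalue 6 occurs only on $S^6$, with multiplicity 7. The eigenvalue 10 occurs only on the factors counted by $b$ and $c$, with multiplicities 44 and 48. On 1-forms, $\Delta>5$ by Bochner's formula.

It follows that the 10-eigenspace of $\Delta_L$ on $M$ is the sum of the 10-eigenspaces of the factors and of certain products $fh$. In such a product, $h$ is an invariant tensor on one factor and $f$ is an eigenfunction on another. There are two possibilities. Either $h$ is the metric of its factor and $\Delta f=10f$, or $\Delta_Lh=4h$ and $\Delta f=6f$. These span spaces of dimensions $(l-1)(44b+48c)$ and $2e\cdot7d$.

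The orthogonal complement of $\mathcal E(g)$ in the 10-eigenspace is the direct sum of the spaces $\{fg\mid\Delta f=10f\}$ and $\{\mathcal L_\xi g\mid\Delta\xi=10\xi\}$. By the bounds above, these $f$ and $\xi$ are sums of pull-backs from the factors. So the dimension of the complement is additive over the factors. Finally, the spaces $\mathcal E$ of the factors contribute $8a$, by Theorem \ref{B} and \cite{ms}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ber} M. Berger, {\em Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France {\bf 83} (1955), 279--330.

\bibitem{besse} A. Besse, {\em Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{but} J.-B. Butruille, {\em Classification des vari\'et\'es approximativement k\"ahl\'eriennes homog\`enes}, Ann. Global Anal. Geom. {\bf 27} (2005), 201--225.

\bibitem{cs} R. Cleyton, A. Swann, {\em Einstein metrics via intrinsic or parallel torsion}, Math. Z. {\bf 247} (2004), 513--528.

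\bibitem{fos} L. Foscolo, {\em Deformation theory of nearly K\"ahler manifolds}, J. London Math. Soc. {\bf 95} (2017), 586--612.

\bibitem{fh} L. Foscolo, M. Haskins, {\em New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. {\bf 185} (2017), 59--130.

\bibitem{gray} A. Gray, {\em The structure of nearly K\"ahler manifolds}, Math. Ann. {\bf 223} (1976), 233--248.

\bibitem{koiso} N. Koiso, {\em Rigidity and infinitesimal deformability of Einstein metrics}, Osaka J. Math. {\bf 19} (1982), 643--668.

\bibitem{kos} B. Kostant, {\em Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. {\bf 80} (1955), 528--542.

\bibitem{ll} E. A. Lauret, J. Lauret, {\em The stability of standard homogeneous Einstein manifolds}, arXiv:2112.08469.

\bibitem{leb} C. LeBrun, {\em A rigidity theorem for quaternionic-K\"ahler manifolds}, Proc. Amer. Math. Soc. {\bf 103} (1988), 1205--1208.

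\bibitem{mat} Y. Matsushima, {\em Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. {\bf 11} (1957), 145--150.

\bibitem{mns} A. Moroianu, P.-A. Nagy, U. Semmelmann, {\em Deformations of nearly K\"ahler structures}, Pacific J. Math. {\bf 235} (2008), 57--72.

\bibitem{ms} A. Moroianu, U. Semmelmann, {\em The Hermitian Laplace operator on nearly K\"ahler manifolds}, Comm. Math. Phys. {\bf 294} (2010), 251--272.

\bibitem{ms2} A. Moroianu, U. Semmelmann, {\em Infinitesimal Einstein deformations of nearly K\"ahler metrics}, Trans. Amer. Math. Soc. {\bf 363} (2011), 3057--3069.

\bibitem{nagy1} P.-A. Nagy, {\em On nearly-K\"ahler geometry}, Ann. Global Anal. Geom. {\bf 22} (2002), 167--178.

\bibitem{nagy2} P.-A. Nagy, {\em Nearly K\"ahler geometry and Riemannian foliations}, Asian J. Math. {\bf 6} (2002), 481--504.

\bibitem{nom} K. Nomizu, {\em Invariant affine connections on homogeneous spaces}, Amer. J. Math. {\bf 76} (1954), 33--65.

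\bibitem{sch1} P. Schwahn, {\em Coindex and rigidity of Einstein metrics on homogeneous Gray manifolds}, arXiv:2203.08005.

\bibitem{sch2} P. Schwahn, {\em The Lichnerowicz Laplacian on normal homogeneous spaces}, arXiv:2304.10607.

\bibitem{ss} P. Schwahn, U. Semmelmann, {\em Einstein metrics, their moduli spaces and stability}, arXiv:2507.18463.

\bibitem{sim} J. Simons, {\em On the transitivity of holonomy systems}, Ann. of Math. {\bf 76} (1962), 213--234.

\bibitem{wz} M. Wang, W. Ziller, {\em On normal homogeneous Einstein manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985), 563--633.

\bibitem{wg} J. A. Wolf, A. Gray, {\em Homogeneous spaces defined by Lie group automorphisms I, II}, J. Differential Geom. {\bf 2} (1968), 77--114, 115--159.

\bibitem{zhou} Y. Zhou, {\em A gluing construction for nearly K\"ahler and nearly parallel $G_2$-structures}, arXiv:2612.29430.

\end{thebibliography}

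\end{document}
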